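# Time-optimal preparation of a uniform magnetization in an elongated internal Josephson junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast a global coupling of amplitude at most $\Omega$ can bring an inhomogeneous two-component condensate from a polarized state to a uniform magnetization. Within the local Bose-Josephson equations, with peak nonlinearity $\kappa n_0$, we prove that every magnetization can be reached to any fixed tolerance. For $\kappa n_0\ge2\Omega$ the shortest time is of order $\Omega^{-1}\ln(\kappa n_0/\Omega)$, whereas an adiabatic rapid passage with any monotone ramp needs a time at least of order $\Omega^{-1}(\kappa n_0/\Omega)^{1/3}$. We also find a simple sweep that, at weak coupling, takes a balanced cloud to a magnetization fixed by the sweep rate and independent of the density.

## I. Introduction

Two coherently coupled condensates form a bosonic Josephson junction [1,2]. When interactions dominate the coupling, a polarized state is self-trapped. In a single-mode junction a time-dependent detuning can cancel the mean-field shift, and the population is then transferred as fast as without interactions [3,4].

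In an elongated cloud the shift follows the local density, so no global detuning cancels it everywhere. Farolfi *et al.* [5] showed that a sodium condensate of this kind is well described by local Josephson equations. They also showed that an adiabatic rapid passage (ARP) ending on resonance gives the magnetization $Z=0$ at every density. The ARP and the strong $\pi/2$ pulse are the standard ways to prepare such mixtures [6]. However, the pulse needs a coupling much larger than the nonlinearity, and an ARP stopped off resonance leaves a density-dependent magnetization.

Steering many different systems with one field is the subject of ensemble control, developed for linear Bloch equations [7,8] and by Lie-algebraic methods for nonlinear systems [9]. The locking of a nonlinear oscillator to a chirped drive is known as autoresonance [10,11]. To our knowledge, neither line of work gives the minimal preparation time for a junction with a spread of nonlinearities.

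In this work we determine that time, up to constant factors, for every target magnetization. It grows only logarithmically with the ratio of nonlinearity to coupling, while the duration of any ARP grows at least as a power. The fast protocol locks narrow density bands to the tones of a frequency comb and merges them in pairs. It borrows the ideas of phase stability, bunch rotation and bunch merging from accelerator physics [12].

Section II states the model and the main result, and Sec. III proves the lower bounds. In Sec. IV we estimate how well a spin follows a chirped tone, and in Sec. V we use this to go from $Z=0$ to any other magnetization. Sections VI–VIII construct the fast protocol.

## II. Theoretical model

Following Ref. [5], the spin density obeys $\dot{\mathbf s}=(\Omega_R,0,\delta+\kappa s_z)\times\mathbf s$, with $\kappa>0$ and $|\mathbf s|=n(x)=n_0(1-x^2/R_x^2)$. We allow any modulation of the amplitude, phase and detuning of the coupling, subject to $|\Omega_R|\le\Omega$.

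We measure time in units of $1/\Omega$ and set
$$\chi=\kappa n(x)/\Omega\in[0,\Lambda],\qquad \Lambda=\kappa n_0/\Omega .$$
In the frame that removes $\delta$, the variables $Z=s_z/n$ and $w=(s_x+is_y)/n$ satisfy
$$\dot w=i\chi Zw+iuZ,\qquad \dot Z=-\mathrm{Im}(\bar uw). \tag{1}$$
The complex drive $u(t)$ is common to all $\chi$ and obeys $|u|\le1$. Equivalently, $\phi=\arg w$ and $p=\chi Z$ are canonical variables for
$$H=\tfrac12p^2-g(p)\,\mathrm{Re}(\bar ue^{i\phi}),\qquad g(p)=\sqrt{\chi^2-p^2}. \tag{2}$$

The cloud starts at $Z=-1$. Fix a target $Z_f\in(-1,1]$ and a tolerance $0<\varepsilon<\min(1,1+Z_f)$. A drive of duration $T$ is *successful* if $|Z(T)-Z_f|\le\varepsilon$ for all $\chi\in[0,\Lambda]$ outside a set of length $\varepsilon\Lambda$. For the parabolic profile, such a set holds at most a fraction $\frac32\sqrt\varepsilon$ of the atoms.

Let $T_{\min}$ be the infimum of the durations of successful drives. **Our main result is that there are constants $c,C>0$, depending only on $Z_f$ and $\varepsilon$, such that**
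$$c\ln\Lambda\le T_{\min}\le C\ln\Lambda\qquad\text{for all }\Lambda\ge2. \tag{3}$$

Below, $\lesssim$ and $\asymp$ denote inequality and equality up to constant factors. Auxiliary symbols are local to each section.

## III. Speed limits

Near the south pole, each density responds only to a narrow range of frequencies. This limits the rate at which the cloud can be depolarized.

Let $y=1+Z$, $y_0=\Lambda^{-1/3}$ and $b=w/(y+y_0)$, and let $\langle\cdot\rangle$ be the average over $\chi\in[0,\Lambda]$. Since $|w|^2\le2y$, Eq. (1) gives
$$|b|^2\le\min\Big\{\frac2{y+y_0},\frac1{2y_0}\Big\},\qquad|\dot b-ipb|\le\frac3{y_0},\qquad \frac d{dt}\Big\langle\ln\Big(1+\frac y{y_0}\Big)\Big\rangle\le|\langle b\rangle|. \tag{4}$$
We write $|\langle b\rangle|^2$ as the average of $b_1\bar b_2$ over pairs $\chi_1,\chi_2$. Put $D=p_1-p_2$, $h=\Lambda y_0$ and $J(D)=D/\max(D^2,h^2)$, and split the integrand using $1=(1-DJ)+DJ$.

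The weight $1-DJ$ lies in $[0,1]$ and vanishes for $|D|>h$. By symmetry, it suffices to treat $y_2\le y_1$ and double the result. For $|D|\le h$, the variable $x=(\chi_2+p_1)/\Lambda=(D+\chi_2y_2)/\Lambda$ satisfies $|x|\le y_2+y_0$. Hence $|b_2|^2\le2/|x|$, and this part is at most
$$2\sqrt{\frac2{y_1+y_0}}\int_{|x|\le y_1+y_0}\sqrt{\frac2{|x|}}\,dx=16 .$$

For the other part we use $|J|\le1/h$, $|J'|\le1/h^2$ and $|\dot D|\le2\Lambda$ to obtain
$$\Big|\frac d{dt}(b_1\bar b_2J)-iDJ\,b_1\bar b_2\Big|\le\frac{3\sqrt2}{\Lambda y_0^{5/2}}+\frac1{\Lambda y_0^3}\le6 .$$
The boundary term vanishes at $t=0$ and is at most $1/2$ at $t=T$. Thus $\int_0^T|\langle b\rangle|^2dt\le22T+\frac12$. By Eq. (4) and the Cauchy-Schwarz inequality, every successful drive satisfies
$$5T+\tfrac1{20}\ge(1-\varepsilon)\ln\big[1+(1+Z_f-\varepsilon)\Lambda^{1/3}\big]. \tag{5}$$
Also $T\ge1+Z_f-\varepsilon$, because $|\dot Z|\le1$. These two inequalities prove the lower bound in Eq. (3).

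An ARP obeys a much stronger limit. Let $u=Ue^{i\psi}$, where $\omega=\dot\psi$ is monotone and $U\in[0,1]$ has total variation at most 2. Then success requires
$$T\gtrsim\Lambda^{1/3}. \tag{6}$$
For a linear ramp, this is the scaling of the autoresonance threshold [10,11].

To prove it for every monotone ramp, suppose $T\le c\Lambda^{1/3}$ with $c$ small, and set $M=c^{-1/4}\Lambda^{1/3}$. Apply the Hardy-Littlewood maximal inequality to the distribution of $\omega(t)$. Outside a set of $\chi$ of length $O(TM^2)=O(\sqrt c\,\Lambda)$, the time spent with $|\omega+\chi|\le h$ is at most $h/M^2$, for every $h>0$. For such a $\chi$, write
$$|w(t)|=\Big|\int_0^tUZe^{i\Phi}dt'\Big|,\qquad\dot\Phi=\omega+\chi-\chi y .$$

Fix a constant $A$. As long as $|w|\le A/M$, we have $|\dot Z|\le A/M$ and, for small $c$, $\chi y\le\Lambda|w|^2\le M/2$. The times with $|\omega+\chi|\le M$ contribute at most $1/M$ to the integral. The others form at most two intervals, on which $\int(\omega+\chi)^{-2}dt\lesssim M^{-3}$. Integrating by parts there gives
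$$|w|\le\frac{C_0}M\Big(1+\frac{AT}M+\frac{A\Lambda}{M^3}\Big)$$
with an absolute constant $C_0$. For $A=2C_0$ and small $c$, the right side is below $A/M$, so the bound persists. Most of the cloud therefore stays within $O(\Lambda^{-1/3})$ of the pole, which proves Eq. (6).

## IV. Plasma oscillations under a chirped drive

A tone $Ue^{i\psi}$ of frequency $\omega=\dot\psi$ can lock a spin at $p=\omega$. With $g=g(\omega)$, the locked phase $q_*$, the plasma frequency $\nu$ and the oscillation amplitude $a$ are defined by
$$\sin q_*=-\frac{\dot\omega}{Ug},\qquad\nu^2=Ug\cos q_*>0,\qquad a^2=\nu(\phi-\psi-q_*)^2+\frac{(p-\omega)^2}\nu . \tag{7}$$
We need a quantitative form of the adiabatic invariance of $a$ when other tones are present.

Let $u=e^{i\psi}(U+f)$ in a time window of length at most $T$, and assume the following.

**(A)** The ratio $|\dot\omega|/Ug$ stays below a constant smaller than 1. The quantities $U$ and $\chi\pm\omega$ stay comparable to their positive initial values. Divided by these values, they are functions of $t/T$ with bounded derivatives, and so is $\dot\omega/Ug$.

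**(B)** We have $U+|f|\lesssim1$. There are a frequency $S\lesssim g$ and functions $F_1,F_2$ with
$$|F_l|\lesssim U/S^l,\qquad|f-\dot F_1|\lesssim U/(ST),\qquad|F_1-\dot F_2|\lesssim U/(S^2T).$$

Let $\nu\ge1$ and $Y=\chi-|\omega|$ denote initial values. We show that
$$|a(t)-a(0)|\lesssim e\sqrt\nu+\frac{a(0)^2}{\sqrt\nu},\qquad e=\frac1{\nu T}+\frac\nu Y+\frac{\nu^3T}{S^2}, \tag{8}$$
whenever $e$ and $a(0)/\sqrt\nu$ are small enough. The constants depend only on those in (A) and (B). If $f=0$, the last term of $e$ is absent.

Use the time $\tau=\nu t$ and the coordinates $x=(\phi-\psi,(p-\omega)/\nu)$. Put $\epsilon=1/(\nu T)$ and $\mu=\nu/S$, so that $2\mu\le\epsilon+\mu^2/\epsilon\le e$. Without $f$, the Hamiltonian is
$$h=\tfrac12x_2^2+\nu^{-2}\big[\dot\omega x_1-Ug(\omega+\nu x_2)\cos x_1\big].$$
It has a nondegenerate local minimum, whose position and Hessian agree with those implied by Eq. (7) up to $O(\nu/Y)$.

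We first remove $f$. In the frame of the tone, write the spin as $\mathcal R\tilde{\mathbf s}$, where $\mathcal R$ is the rotation produced by an instantaneous pulse of complex area $F_1(t)$. The field $f$ is then replaced by an axial field $O(|F_1|)$ and a field $O(|F_1|^2+U/(ST))$ of arbitrary direction.

An axial field contributes to $dx/d\tau$ at most its size divided by $\nu$. A transverse field contributes at most a constant times its size divided by $U$. Since $U\asymp\nu^2/g$, $S\lesssim g$ and $U\lesssim1\le\nu$, both contributions are $O(\mu^2+\mu\epsilon)$. Moreover, $\mathcal R$ differs from the identity by $O(\mu)$ in the coordinates $x$, together with its derivatives. Expanding it adds to $dx/d\tau$ the term
$$\mathrm{Re}\big[\bar F_1W(x,t)\big]+O(\mu^2),$$
where $W$ and its derivatives in $x$ and $\tau$ are $O(g/\nu)$. The shift $x\to x-\nu\,\mathrm{Re}(\bar F_2W)$, of size $O(\mu^2)$, cancels the term in $F_1$ up to $O(\mu^2)$. What remains is the flow of $h$ plus a perturbation $r$, with $\int|r|\,d\tau\lesssim\mu^2/\epsilon+\mu\lesssim e$.

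Next, make a slowly varying affine canonical transformation that brings $h$ to the form $\frac12\varpi|\xi|^2+O(|\xi|^3)$, up to a constant, with $\varpi\asymp1$. Its time dependence adds $\epsilon$ times a quadratic polynomial to the Hamiltonian. This displaces the minimum by $O(\epsilon)$, at speed $O(\epsilon^2)$.

Measure $\xi$ from the displaced minimum, and let $E$ be the energy above it divided by $\varpi$. Both $E-\frac12|\xi|^2$ and $\epsilon^{-1}\partial_\tau E$ are $O(\epsilon|\xi|^2+|\xi|^3)$. Therefore
$$|d\sqrt E/d\tau|\lesssim\epsilon E+\epsilon^2+|r| .$$
Integration over $\tau\le1/\epsilon$ keeps $E$ small and changes $\sqrt E$ by $O(E(0)+e)$. Since $\sqrt{2E}=a/\sqrt\nu+O(e+a^2/\nu)$, Eq. (8) follows.

## V. Density-independent release

The magnetization cannot change faster than $\sqrt{1-Z^2}$. A spin locked to an exponential chirp of rate $\Gamma$ has $\dot Z=\Gamma Z$, whatever its density. All densities should therefore unlock at the same value of $Z$, although at different times.

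Start from $Z=0$, $\phi=0$, the state delivered by an ideal ARP. For $0<Z_f<1$ and a small fixed $\eta>0$, apply one tone with
$$U=1,\qquad\omega(t)=\eta\Lambda(\cosh\Gamma t-1),\qquad Z_f=\frac1{\sqrt{1+\Gamma^2}}, \tag{9}$$
and switch it off when $\omega=\Lambda$. The duration does not depend on $\Lambda$. For fixed $\alpha>0$, we show that the final magnetization satisfies
$$|Z-Z_f|\le\eta/\alpha+o(1)\qquad\text{uniformly for }\chi\in[\alpha\Lambda,\Lambda]. \tag{10}$$
Here $o(1)$ vanishes when $\Lambda\to\infty$ and the initial error $|\phi|+\sqrt\Lambda\,|Z|$ tends to zero.

The locking condition $\dot\omega<g(\omega)$ holds up to a time $t_c$ and fails afterwards. The frequency $\omega_c=\omega(t_c)$ solves
$$\omega_c^2+2(1-Z_f^2)\eta\Lambda\omega_c=Z_f^2\chi^2 ,$$
so $|\omega_c/\chi-Z_f|\le\eta/\alpha$.

Consider any sequence realizing the limit in Eq. (10). Since $|\dot Z|\le1$, along a subsequence $\chi/\Lambda$ converges, $\omega/\chi$ tends to a smooth function $Z_*$, and $Z$ tends uniformly to a Lipschitz function $Z_\infty$. On each interval $[0,t]$ with $t<t_c$, Eq. (8) applies with $\nu^2\asymp Y\asymp\Lambda$ and gives $Z_\infty=Z_*$.

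For $t>t_c$, the set where $Z_\infty=Z_*$ has measure zero. Indeed, almost everywhere on it we would have $\dot Z_\infty=\dot Z_*>\sqrt{1-Z_\infty^2}$, which is impossible.

Elsewhere we use $W=we^{-i\psi}$, which obeys
$$\dot W=i(p-\omega)W+iZ,\qquad\dot Z=-\mathrm{Im}\,W.$$
On a compact interval where $Z_\infty\ne Z_*$, we have $|p-\omega|\gtrsim\Lambda$ and $|\dot p-\dot\omega|\lesssim\Lambda$. Integration by parts gives $\int W\,dt=O(1/\Lambda)$. Hence $\dot Z_\infty=0$ almost everywhere after $t_c$, and $Z_\infty$ keeps the value $\lim\omega_c/\chi$. This proves Eq. (10).

Negative targets follow from the symmetry $(Z,w,u)\to(-Z,\bar w,\bar u)$. In physical units, the two directions of the sweep give $Z_f=\pm\Omega/\sqrt{\Omega^2+\Gamma^2}$.

## VI. Capture by a frequency comb

It remains to reach $Z=0$, $\phi=0$ in a time $O(\ln\Lambda)$. A bounded drive can carry $K$ tones of amplitude of order $K^{-1/2}$. Each tone must tip its spins by an angle of order $K^{-1/2}$ to shift their frequency by one comb spacing. This suggests that the number of tones can be halved in a time independent of $K$.

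Fix a power of two $\alpha\le\varepsilon/4$ and discard $\chi<\alpha\Lambda$. Divide the rest into bands $[n\Delta,(n+1)\Delta]$, with $\Lambda/\Delta$ a power of two, and assign one tone to each band:
$$u=\sum_n\sigma_nU_n(t)\,e^{-in\Delta t+i\theta_{n\bmod4}(t)}. \tag{11}$$
The signs are the Rudin-Shapiro sequence, $\sigma_0=1$, $\sigma_{2m}=\sigma_m$, $\sigma_{2m+1}=(-1)^m\sigma_m$, a known way to limit the peak of a multitone signal [13]. For every interval $I$ of nonnegative integers and every real $\vartheta$ [14],
$$\Big|\sum_{n\in I}\sigma_ne^{in\vartheta}\Big|\le\sqrt{10|I|}. \tag{12}$$
Averaging over shifts of $\vartheta$ by $\pi/2$ gives the same bound on each residue class modulo 4.

Our amplitudes will all be comparable to some $U\lesssim\sqrt{\Delta/\Lambda}$. The sequences $U_n$ and $T\dot U_n$ will have size and total variation in $n$ of order at most $U$. Summation by parts then gives $|u|\lesssim1$.

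Condition (B) holds for tone $n$ if the frequency differences $D_j=\omega_j-\omega_n$ satisfy $|D_j|\gtrsim S|j-n|$ and $|\dot D_j|\lesssim S/T$, with $S\lesssim g$. To see this, define $F_l$ by dividing the $j$th term of $f$ by $(iD_j)^l$. Sums with at least two powers of $1/D_j$ converge absolutely. For those with one power, split into residue classes and blocks $|j-n|\asymp2^k$. By Eq. (12) and summation by parts, each block contributes $O(2^{-k/2})$ times the required bound.

We will fix a large constant $N$. We call the cloud *locked at level* $\Delta$ if:

- tone $n$ has the constant frequency $(N/2-n)\Delta$;
- the amplitudes are monotone in $n$, with $U_ng\asymp\Delta$;
- every retained $\chi$ in band $n$ has $a\le\Delta^{1/6}$ relative to tone $n$.

The constants are chosen in this order: $\alpha$; the constants $L,L',b$ below and $k,\nu_1$ in Sec. VII; then $N$; and finally a large $R$. We then take $\Lambda$ large and start with $\Delta\in[R,2R)$.

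To lock the cloud at this first level, discard $\chi$ within $\alpha\Delta$ of a band edge. Set $U_n=\sqrt{\Delta/\Lambda}$, and raise each frequency from $-(n+1)\Delta$ to $(N/2-n)\Delta$ at the rate $b\Delta^{2/3}$, with $b\le1$. This takes a time bounded independently of $\Lambda$.

For a spin in band $n$, let $\psi$ be the phase of its tone, including the sign. Define
$$s=\Delta^{1/3}t,\quad d=\frac{\chi+\omega_n}{\Delta^{1/3}},\quad\zeta=\sqrt{\frac\chi2}\,\frac{we^{-i\psi}}{\Delta^{1/6}},\quad\beta=\sqrt{\frac{2\chi}\Lambda}.$$
With a prime for $d/ds$, Eq. (1) becomes, for bounded $\zeta$,
$$\zeta'=i(|\zeta|^2-d)\zeta-\tfrac i2\beta(1+f/U)+O(\Lambda^{-1/2}),\qquad d'=b. \tag{13}$$

Let $\zeta_0$ start from zero and solve this equation without $f$ and without the error term. Its Hamiltonian $h=\frac12|\zeta_0|^4-d|\zeta_0|^2-\beta\,\mathrm{Re}\,\zeta_0$ obeys $h'=-b|\zeta_0|^2$. Hence $h\le0$, which implies $|\zeta_0|\le\beta/|d|$ for $d<0$. At $d=-L'$, the solution lies inside the curve $h=0$, which encloses an area $O(L'^{-2})$.

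For $d\le0$ the Hamiltonian is convex. For every $d$ it has a nondegenerate minimum at the positive root of $x(x^2-d)=\beta/2$, with Hessian eigenvalues $\beta/x$ and $4x^2+\beta/x$. Thus, for $L'$ large compared with a given $L$, level curves of this small area around the minimum are regular closed orbits for all $d\in[-L',L]$.

The adiabatic theorem [15] states that, as $b\to0$, such an orbit is carried to the orbit of equal area. Points inside it remain inside. At $d=L$, the minimum itself corresponds to $a/\Delta^{1/6}=O(L^{-3/8})$. Choosing $L$ large, then $L'$ large, then $b$ small, we therefore obtain $a\le\frac14\Delta^{1/6}$ at $d=L$.

Up to this time all other tones are detuned from the pole by at least $\alpha\Delta$. By Eq. (12) and integration by parts, the linear response to them is $O(\Delta^{-2/3})$. For large $\Lambda$, the difference $\xi=\zeta-\zeta_0$ then satisfies
$$|\xi|\lesssim\Delta^{-2/3}+\int(|\zeta_0|^2+|\xi|^2)|\xi|\,ds .$$
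The integral of $|\zeta_0|^2$ is bounded independently of $\Delta$, and the duration is $O(\Delta^{2/3})$. As long as $|\xi|\le\Delta^{-1/3}$, Gronwall's inequality gives $|\xi|\lesssim\Delta^{-2/3}$. For large $R$, this bound therefore holds up to $d=L$.

For $d\ge L$ we apply Eq. (8) on windows in which $d$ doubles. In units of $\Delta^{1/3}$ for frequency, they have $\nu\asymp d^{1/4}$, $Y=d$, $T=d/b$ and $S=\Delta^{2/3}$. Each changes $a/\Delta^{1/6}$ by
$$O\big(d^{-1/8}+d^{15/8}\Delta^{-4/3}/b\big).$$
Since $d\lesssim N\Delta^{2/3}$, the sum is $O(L^{-1/8})+o(1)$ as $R\to\infty$. Stopping the chirp changes $a$ by $O(\Delta^{-1/12})$. The cloud is now locked at level $\Delta$.

## VII. Merging of bands

We now pass from level $\Delta$ to level $2\Delta$, whenever $(N+2)\Delta\le\alpha\Lambda$. The step takes a bounded time and discards a fraction $O((\ln\Delta)^{-3/2})$ of each band. A single area-preserving map cannot superpose two regions of phase space, so we exploit the slightly different plasma frequencies of neighbouring bands. In this section $o(1)$ refers to $\Delta\to\infty$, uniformly in $\Lambda$ and in the band.

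For the bands $2m$ and $2m+1$, set $\bar\omega_m=(N-2m)\Delta$. Let $g_m$ be the value of $g(\bar\omega_m)$ at their common edge $\chi_m=(2m+1)\Delta$. It increases with $m$, and $g_m^2\asymp N\Delta\Lambda$. Define $\lambda>0$ by $\lambda^2=g(\bar\omega_m)/g_m$. Differentiating in $\chi$ gives
$$|\lambda-1|\le\frac1N,\qquad\frac{\lambda-1}{\chi-\chi_m}\asymp\frac1{N\Delta}. \tag{14}$$
In particular, $\lambda<1$ in band $2m$ and $\lambda>1$ in band $2m+1$.

*Approach.* Let $s=\Delta^{1/3}(t-t_*)$ for a suitable $t_*$. We give the two tones of each pair the amplitudes and frequencies
$$U=\Delta^{2/3}|s|/g_m,\qquad\omega_\pm=\bar\omega_m\pm\Delta^{1/3}s^2/8,\qquad-2\Delta^{1/3}\le s\le-L, \tag{15}$$
with the upper sign for band $2m$.

To reach the start of this ramp, first interpolate the amplitudes. Then raise the frequencies slowly enough for (A), keeping them at least $\Delta/2$ apart, until they join Eq. (15) smoothly. Any four constants can be added to $\theta_0,\dots,\theta_3$ along the way. This takes a bounded time, with $\nu^2\asymp S\asymp Y\asymp\Delta$. By Eq. (8), it changes $a/\Delta^{1/6}$ by $o(1)$.

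During the ramp (15), use windows in which $|s|$ halves. In scaled units they have $\nu\asymp|s|^{1/2}$, $T\asymp|s|$, $S\asymp s^2$ and $Y\ge\Delta^{2/3}$. The constants in (A) and (B) are now independent of $N$. Summing Eq. (8), we find that $a/\Delta^{1/6}$ changes by $O(L^{-1/4})+o(1)$. We choose $L$ so that it ends below $1.01$.

Now introduce the carrier $\sigma_me^{i\bar\omega_mt}$. Let $q$ be the spin phase relative to it, and let $P=(p-\bar\omega_m)/\Delta^{1/3}$. By the recursion for $\sigma_n$, the phase of each tone relative to its carrier depends only on $n\bmod4$. We can thus choose the four constants so that, for large $N$ and every $m$, the two bands lie in the ellipses
$$\big|\nu_0^{1/2}(q\mp\pi/2)+i\nu_0^{-1/2}(P\mp L^2/8)\big|\le1.02,\qquad\nu_0^4=\tfrac{15}{16}L^2 . \tag{16}$$

*Reduction to a pendulum.* From here on the drive is
$$u=\Delta^{2/3}v(s)\sum_m\sigma_mg_m^{-1}e^{i\bar\omega_mt},$$
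where the complex envelope $v$ has size and total variation $O(B)$, with $B=\Delta^{1/3}$. Equation (12) gives $|u|\lesssim1$. After integration by parts, it also shows that the nonresonant tones have a primitive $F_1=O(1/g_m)$ in the frame of carrier $m$.

We remove these tones by the rotation of Sec. IV. It shifts $q$ by $O(\Delta^{-1})$ and $P$ by $O(\Delta^{-1/3})$, and leaves an axial field $O(1/g_m)$ and a transverse field $O(1/g_m^2)$. Each $P$ derivative of these shifts, or of $g(p)/g_m$, gains a factor $\Delta^{-2/3}$. As long as $|P|\le\Delta^{1/6}$, Eq. (2) therefore gives
$$q'=P+O(\Delta^{-1/3}),\qquad P'=-\lambda^2\,\mathrm{Im}(\bar ve^{iq})+O(\Delta^{-1/6}). \tag{17}$$
The remaining operations last a bounded time in $s$.

*Placing both bands in one well.* Consider Eq. (17) with $\lambda=1$ and no error terms. Piecewise constant envelopes can approximate, uniformly on compact sets, any kick $P\to P+K(q)$ with $K$ continuous, periodic and of zero mean. We include the short argument, which is of the kind used in Refs. [16,17].

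Short strong pulses give the kicks $K\propto\sin(q-\vartheta)$. A kick $K/\sqrt\tau$, a free flight of duration $\tau$ and a kick $-K/\sqrt\tau$ converge, as $\tau\to0$, to the kick $-K\,dK/dq$. Suppose all harmonics up to order $l$ are available. Taking $K\propto\sin(lq-\vartheta)$ produces any harmonic of order $2l$. For $l\ge2$, taking $K\propto\sin(lq-\vartheta)+\sin q$ produces any harmonic of order $l+1$, together with orders $2l$, $2$ and $l-1$, which can be cancelled. Induction and the density of trigonometric polynomials complete the argument.

Fix a large $\nu_1$ and let $\tau=(\nu_0\nu_1)^{-1/2}$. The ellipses (16) occupy disjoint arcs in $q$. Apply a kick that is affine with slope $-1/\tau$ on each arc, followed by a flight of duration $\tau$. Choose the two offsets of the kick so that the centres arrive at $q=\pm3\nu_1^{-1/2}$. The arcs are again disjoint, and a second kick of the same slope brings both centres to rest.

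Deviations from the centres are mapped by $(\delta q,\delta P)\to(\tau\,\delta P,-\delta q/\tau)$. Fix one envelope that approximates this sequence closely. By continuity, for large $N$ and $R$ the actual dynamics leaves the bands in
$$\big|(\lambda\nu_1)^{1/2}q+i(\lambda\nu_1)^{-1/2}P\mp3\big|\le1.04 . \tag{18}$$

*Compression.* Next we deepen the well, taking $v=k^2/(s_1-s)^2$ as it grows from $\nu_1^2$ to $B$. Put
$$A=X+iY=(\lambda^2v)^{1/4}q+i(\lambda^2v)^{-1/4}P,\qquad\ell=\ln(\sqrt v/\nu_1).$$
In the harmonic approximation,
$$\frac d{d\ell}\begin{pmatrix}X\\Y\end{pmatrix}=\begin{pmatrix}1/2&k\lambda\\-k\lambda&-1/2\end{pmatrix}\begin{pmatrix}X\\Y\end{pmatrix}. \tag{19}$$
This flow conserves $X^2+Y^2+XY/(k\lambda)$, so it changes distances by a factor $1+O(1/k)$. The neglected terms contribute at most $|A|^3/6+o(1)$ to $A'$, during a time at most $k/\nu_1$.

Let $A_c(\lambda)$ be the image of $A=3$ under Eq. (19). Choosing $k$ large and then $\nu_1$ large, we end with
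$$|A-\mathrm{sgn}(1-\lambda)\,A_c(\lambda)|\le1.06 . \tag{20}$$
The function $A_c$ is entire, and $|A_c|\le4$ on the two bands. The matrix in Eq. (19) has eigenvalues $\pm i(k^2\lambda^2-\frac14)^{1/2}$ and well-conditioned eigenvectors. Hence $|A_c|\lesssim\Delta^{O(k/N)}$ for complex $\lambda=1+O(1/N)$.

*Cancelling the offsets.* Finally, hold the depth at $B$ and set $v=B+iB^{3/4}\eta(r)$. Here $\eta$ is real, and $r=\sqrt B\,s$ is measured from the start of this stage. In the harmonic approximation,
$$e^{i\lambda r}A(r)=A(0)+i\lambda^{3/2}\int_0^r\eta(r')e^{i\lambda r'}dr'. \tag{21}$$
We must cancel the discontinuous offset in Eq. (20) with a pulse weak enough to keep the motion harmonic.

Choose $r_0\in[N/200,N/100]$ with $r_0\equiv\pi/2\pmod{2\pi}$, and put $z=e^{i\lambda r_0}$. Let $\eta$ equal $\eta_l$ on $[lr_0,lr_0+1]$ and vanish elsewhere. The full integral in Eq. (21) is then $F(z)(e^{i\lambda}-1)/(i\lambda)$, where $F(z)=\sum_{l\ge0}\eta_lz^l$. We use the submultiplicative norm $\|F\|=\sum(1+l)|\eta_l|$ and build $F$ as a product $F_aF_b$ of series with real coefficients.

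The factor $F_a$ supplies the sign. The quantity $\xi=\cos\lambda r_0=(1+z^2)/(2z)$ has the sign of $1-\lambda$. We discard the spins with
$$|\xi|<\gamma=(\ln\Delta)^{-3/2},$$
which by Eq. (14) form a fraction $O(\gamma)$ of each band. For the others, $V=(\xi+\gamma/\xi)/2$ has the same sign as $\xi$ and satisfies $\sqrt\gamma\le|V|\le1$.

Jackson's theorem [18] approximates a function with Lipschitz constant $\gamma^{-1/2}$ on $[-1,1]$ by a polynomial of degree $d$, with error $O(\gamma^{-1/2}/d)$. It gives a real polynomial $\Pi$ of degree $d\lesssim\gamma^{-1/2}$, bounded by 2 on $[-1,1]$, with $|\Pi(V)-\mathrm{sgn}\,V|\le10^{-3}$ for these spins. Define
$$\tilde V=\frac\xi2+\frac{\gamma z}{1+(1-\gamma^3)z^2},\qquad F_a=z^d\,\Pi(\tilde V).$$

We have $\tilde V-V=O(\gamma^2)$. Markov's inequality [18] gives $|\Pi^{(l)}|\le2d^{2l}$ on $[-1,1]$, so Taylor's formula yields $\Pi(\tilde V)-\Pi(V)=O(\gamma)$. Moreover, $z\tilde V$ is a real power series of norm $O(\gamma^{-5})$, and the coefficients of $\Pi$ have absolute sum $e^{O(d)}$. Hence
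$$\ln\|F_a\|\lesssim d\ln(1/\gamma)=o(\ln\Delta).$$

The factor $F_b$ must approximate
$$\Phi=-\frac{z^{-d}\lambda^{-1/2}A_c(\lambda)}{e^{i\lambda}-1}.$$
Use the variable $y=1+z^2$, with $z=i\sqrt{1-y}$. On the two bands $|y|\le1/50$. On the disc $|y|\le1/2$ we have $\lambda=1+O(1/N)$, so $\Phi$ is analytic there and bounded by $M=e^{O(d)}\Delta^{O(k/N)}$.

Separating the real and imaginary parts of its Taylor coefficients gives $\Phi=\Phi_1(y)+z\Phi_2(y)$. Both functions have real coefficients and are $O(M)$ on the disc. Truncating them at order $O(\ln M)$ gives a real polynomial $F_b(z)$, with $|F_b-\Phi|\le10^{-3}$ on the bands and $\|F_b\|\le M^{O(1)}$.

For large $N$ and $R$ we conclude that $\|F\|\le\Delta^{1/100}$, and that the pulse cancels the offset to within $0.02$. Cutting it at $l=\lceil\Delta^{1/50}\rceil$ adds an error $O(\Delta^{-1/100})$.

Along the harmonic solution $|A|\lesssim\Delta^{1/100}$, and the stage lasts $O(\Delta^{1/50-1/6})$ in $s$. The terms $\sin q-q$ and $\cos q-1$ therefore change $A$ by $O(\Delta^{1/20-1/6})=o(1)$, and the errors in Eq. (17) also contribute $o(1)$. By continuity, the true solution obeys the same bounds. In particular, $|P|\lesssim B^{1/4}\Delta^{1/100}\ll\Delta^{1/6}$ and $v$ has total variation $O(B)$, as Eq. (17) required.

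At the end, tone $m$ has amplitude $\Delta/g_m$ and frequency $\bar\omega_m=(N/2-m)\,2\Delta$. Every retained spin of the pair satisfies
$$a\le1.1\,\Delta^{1/6}<(2\Delta)^{1/6}.$$
The cloud is thus locked at level $2\Delta$, and the errors do not accumulate from one level to the next.

## VIII. The complete protocol

We repeat the merging as long as $(N+2)\Delta\le\alpha\Lambda$. There are at most $\log_2\Lambda$ steps, each of bounded duration. The discarded fraction of $[0,\Lambda]$ is at most
$$3\alpha+O\Big(\sum_{j\ge0}[\ln(2^jR)]^{-3/2}\Big)=3\alpha+O\big((\ln R)^{-1/2}\big),$$
which is below $\varepsilon$ for large $R$.

Now $\Delta\asymp\Lambda$, and a bounded number of tones remains, so their phases can be chosen freely. In a bounded time, keeping their order and a spacing of order $\Lambda$, we bring them to the start of the ramp
$$U_n=|t|,\qquad\omega_n=-c_1n\Delta\,t^2,\qquad-1\le t\le-\Lambda^{-7/24},$$
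where $c_1$ is a small constant and the time origin has been shifted. We choose the phases so that they all vanish at the end.

Equation (8) applies as it did to Eq. (15), now with $\Lambda^{1/3}|t|\ge\Lambda^{1/24}$, and keeps $a\lesssim\Lambda^{1/6}$. At the end $\nu\asymp\Lambda^{17/48}$ and $|\sin q_*|\le3c_1$. Therefore
$$|\phi|\le\arcsin(3c_1)+O(\Lambda^{-1/96}),\qquad\sqrt\Lambda\,|Z|=O(\Lambda^{-1/12}).$$

This settles the case $Z_f=0$. For $0<|Z_f|<1$ we append the sweep (9), or its mirror image, with $\eta=\alpha\varepsilon/4$. By Eq. (10), the final error is below $\varepsilon/2$ when $c_1$ is small and $\Lambda$ is large. For $Z_f=1$ we aim at $1-\varepsilon/2$.

We have built, for all $\Lambda\ge\Lambda_0$, a drive of duration $O(\ln\Lambda)$ that meets the tolerance and has $|u|\le C_1$. To restore the amplitude constraint, run it with the frequency unit $\Omega/C_2$, where $C_2=\max(C_1,\Lambda_0)$. This replaces $\Lambda$ by $C_2\Lambda$ and gives an admissible drive of duration $O(\ln\Lambda)$ for every $\Lambda\ge2$. Equation (3) is proved. Clouds with $\Lambda<2$ can be prepared by lowering the coupling further.

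## IX. Conclusions and outlook

We have shown that a global coupling of any strength can prepare any uniform magnetization in an inhomogeneous internal Josephson junction, to any fixed tolerance. At weak coupling the optimal time is of order $\Omega^{-1}\ln(\kappa n_0/\Omega)$. This extends the preparation method of Ref. [5] from $Z=0$ to all targets, and replaces the power law that binds every monotone ARP by a logarithm. For $Z_f\neq0$ only the magnetization is uniform, since the phase precesses at the local rate $\kappa nZ_f$.

The results hold for the local mean-field equations, and we have not tested them numerically or experimentally. The constants in the comb protocol are very large, so it establishes the optimal scaling but is not a laboratory recipe at the couplings of Ref. [5], where $\Lambda$ is of order one. It also creates steep spin gradients, so the cloud would have to be long enough for the quantum torque [19] to be negligible.

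The sweep (9) needs only a detuning ramp at weak coupling after an ordinary ARP, and is the natural first step for an experiment. Its corrections at finite $\Lambda$, the best constants in Eq. (3), and the speed limit in the presence of spin currents remain open.
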